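\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\im}{Im}
\newcommand{\pair}[1]{\langle #1 \rangle}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title[Monodromy of plane quintics]{The monodromy group of smooth plane quintics, by counting cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

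\begin{document}

\begin{abstract}
Salter proved that the monodromy group of the family of smooth plane quintics is the stabilizer of an odd spin structure in the mapping class group of genus $6$. We give a short proof. Three explicit singular quintics supply Dehn twists in the monodromy group, and the lantern relation shows that any group containing these twists has at most $2016$ cosets. This is the number of odd spin structures, and the theorem follows. The argument needs no generators for the Torelli group, no prior knowledge of the monodromy on homology, and no presentation for the fundamental group of the discriminant complement.
\end{abstract}

\maketitle

\section{Introduction}

Write $\mathcal P_d$ for the space of smooth curves of degree $d$ in $\C P^2$. These curves have genus $g = \binom{d-1}{2}$, and carrying one of them around loops in $\mathcal P_d$ defines a homomorphism
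\[
\rho_d: \pi_1(\mathcal P_d) \to \Mod(\Sigma_g)
\]
to the mapping class group. Let $\Psi: \Mod(\Sigma_g) \to \Sp_{2g}(\Z)$ be the action on homology. Beauville \cite{beauville} computed the image of $\Psi \circ \rho_d$, and Salter \cite{salter} proved the following two theorems about $\rho_d$ itself. In both, $\phi_d$ is the $(d-3)$-spin structure defined by $\mathcal O(1)$, and $\Mod(\Sigma_g)[\phi_d]$ is its stabilizer.

\begin{maintheorem}[Salter]\label{theorem:A}
Let $d \ge 4$. Then $\Mod(\Sigma_g)[\phi_d]$ has finite index in $\Mod(\Sigma_g)$ and contains $\im(\rho_d)$. If $d \ge 6$ and $\Gamma$ is either $\Mod(\Sigma_g)[\phi_d]$ or $\im(\rho_d)$, then $\Gamma \subsetneqq \Psi^{-1}(\Psi(\Gamma))$.
\end{maintheorem}

\begin{maintheorem}[Salter]\label{theorem:B}
The spin structure $\phi_5$ is odd, and
\[
\im(\rho_5) = \Mod(\Sigma_6)[\phi_5].
\]
\end{maintheorem}

The difficult one is Theorem \ref{theorem:B}, and the purpose of this note is to give a simpler proof of it. The original proof rests on Beauville's theorem, L\"onne's presentation of $\pi_1(\mathcal P_d)$ \cite{lonne}, and Johnson's finite generating set for the Torelli group \cite{johnsonfg}, and it requires the determination of a configuration of sixteen vanishing cycles. Theorem \ref{theorem:B} is also a case of a theorem of Cr\'etois--Lang \cite{CL} on toric surfaces. That proof uses tropical methods, Salter's theory of admissible twists \cite{saltertoric}, and generators for the Torelli group and for the level-$2$ congruence subgroup. Banerjee--Salter \cite{BS} treat complete intersections. Generating sets for spin mapping class groups have been found by Hirose \cite{hirose1, hirose2}, Calderon--Salter \cite{CS}, Hamenst\"adt \cite{hamenstadt} and Bianchi \cite{bianchi}, by way of the Torelli group or the connectivity of complexes of curves.

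The proof given here is particular to quintics, and it bounds the index of $\im(\rho_5)$ directly. The complement of a disk in $\Sigma_6$ is a double cover of a disk branched at $13$ points. Near the quintic with an $A_{12}$ singularity, every braid of these points occurs as monodromy. Two reducible quintics then provide the twists about the lifts of circles enclosing $6$ or $10$ points. We show that the cosets of any group containing these elements can be listed by the sets of branch points of size divisible by $4$. There are
\[
\binom{13}{0} + \binom{13}{4} + \binom{13}{8} + \binom{13}{12} = 1 + 715 + 1287 + 13 = 2016
\]
such sets, and $2016$ is also the number of odd spin structures on $\Sigma_6$. The one substantial theorem about $\Mod(\Sigma_6)$ that we use is that the Humphries twists generate it.

Several ingredients are borrowed. The $A_{12}$ quintic is classical; see \cite{namba, wall}. So are the relation between $A_n$ singularities, braids and double covers (see \cite{acampo}), and the labeling of spin structures on a hyperelliptic curve by sets of branch points \cite[Chapter IIIa]{mumford}, which suggests our list of cosets. Hirose \cite{hirose1} used the Reidemeister--Schreier method for a spin mapping class group in genus $2$. The device of multiplying two lantern relations to produce the square of a twist appears in \cite[Section 2.3]{bianchi}. Theorem \ref{theorem:A} is included for completeness. Its proof uses the construction in \cite{salter}, together with the effect of a bounding pair map on winding numbers, which goes back to Chillingworth and Johnson (see \cite{johnsonab}).

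\para{Outline} Section \ref{section:spin} defines $\phi_d$ and proves Theorem \ref{theorem:A}. Section \ref{section:mod} contains the coset count. Sections \ref{section:cusp} and \ref{section:reducible} find the required twists in $\im(\rho_5)$, and Section \ref{section:proofB} deduces Theorem \ref{theorem:B}.

\section{The invariant spin structure}\label{section:spin}

\subsection{Construction of $\phi_d$}
Fix $d \ge 4$ and put $n = d-3$. Let $V$ be the vector space of polynomials $f(x,y)$ of degree at most $d$. A nonzero $f \in V$ defines the curve $X_f \subset \C P^2$ with equation $z^d f(x/z,y/z) = 0$. The set $V^\circ$ of those $f$ for which $X_f$ is smooth is the complement of a hypersurface. It is a $\C^*$-bundle over $\mathcal P_d$, so $\im(\rho_d)$ is also the monodromy group of the family over $V^\circ$.

For $f \in V^\circ$, the form $dx/f_y$ gives the adjunction isomorphism $\mathcal O(n)|_{X_f} \cong T^*X_f$. Taking $n^{th}$ powers therefore makes the space of nonzero vectors in $\mathcal O(1)|_{X_f}$ a $\Z/n\Z$-cover of the space of nonzero covectors on $X_f$. The latter retracts to the unit cotangent bundle, which a metric identifies with the unit tangent bundle $T^1X_f$. We define
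\[
\phi_d \in H^1(T^1 X_f; \Z/n\Z)
\]
to be the class of this cover. Its value on the fiber circle generates $\Z/n\Z$.

\subsection{Winding numbers}
An oriented simple closed curve $a$ lifts to $T^1\Sigma_g$ by means of its tangent vector. Write $\phi_d(a)$ for the value of $\phi_d$ on the lift, $T_a$ for the Dehn twist, and $\pair{\cdot,\cdot}$ for algebraic intersection. Humphries--Johnson \cite{HJ} show that $\phi_d(a)$ depends only on the isotopy class of $a$, and that
\begin{equation}\label{equation:HJ}
\phi_d(T_b(a)) = \phi_d(a) + \pair{a,b}\phi_d(b), \qquad \sum_i \phi_d(b_i) = \chi(S)\, \phi_d(\zeta).
\end{equation}
Here the $b_i$ form the oriented boundary of a subsurface $S$, and $\zeta$ is the oriented boundary of a disk, so that $\phi_d(\zeta)$ generates $\Z/n\Z$.

\begin{proof}[Proof of Theorem \ref{theorem:A}]
The cover defining $\phi_d$ varies continuously over all of $V^\circ$, so the monodromy fixes $\phi_d$. The stabilizer has finite index because $H^1(T^1\Sigma_g;\Z/n\Z)$ is finite.

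Let $d \ge 6$. Take nonseparating curves $b_1, b_2$ forming the oriented boundary of a subsurface of genus $1$, and a curve $a$ with $\pair{a,b_1} = 1$, hence $\pair{a,b_2} = -1$. Then $\tau = T_{b_1}T_{b_2}^{-1}$ lies in $\ker \Psi$, and \eqref{equation:HJ} gives
\[
\phi_d(\tau(a)) - \phi_d(a) = \phi_d(b_1) + \phi_d(b_2) = -2\phi_d(\zeta).
\]
This is nonzero since $n \ge 3$. Thus $\tau \in \Psi^{-1}(\Psi(\Gamma)) \setminus \Gamma$ for every subgroup $\Gamma \le \Mod(\Sigma_g)[\phi_d]$.
\end{proof}

\section{Counting cosets in the mapping class group}\label{section:mod}

\subsection{Braids and $k$-curves}\label{subsection:model}
Let $D$ be a closed disk, $P$ a set of $13$ interior points, and $Y \to D$ the double cover branched over $P$. The surface $Y$ has genus $6$ and one boundary component, and we obtain $\Sigma_6$ by attaching a disk. Each element of the braid group $B_{13} = \Mod(D,P)$ has a unique lift fixing $\partial Y$ pointwise. Let $H \le \Mod(\Sigma_6)$ be the group of these lifts. The half-twist about an arc joining two points of $P$ lifts to the Dehn twist about the preimage of the arc \cite[Section 9.4]{FM}.

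\begin{definition}
Let $k \in \{2,4,\dots,12\}$. The preimage of a circle in $D \setminus P$ enclosing $k$ points of $P$ has two components, each of which is called a {\em $k$-curve}. If $a$ is a $k$-curve, $P(a) \subset P$ denotes the set of enclosed points.
\end{definition}

Any two circles enclosing $k$ points differ by a braid, and the lift of the twist about $\partial D$ exchanges the two components above a circle. So $H$ acts transitively on the isotopy classes of $k$-curves. A $2$-curve is isotopic to the preimage of an arc, so the twists about $2$-curves lie in $H$.

\subsection{Standard facts}
We use the following four facts.

\para{Generators for $\Mod(\Sigma_6)$} The Humphries generators \cite[Theorem 4.14]{FM} are the twists about a chain of twelve curves, and about a boundary component of a neighborhood of the first three. Hence $\Mod(\Sigma_6)$ is generated by $H$ and the twist about one $4$-curve.

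\para{Braids preserving a subset} Let $\sigma_1, \dots, \sigma_{12}$ be the standard generators of $B_{13}$. The group of braids preserving the set of the first $k$ points is generated by $\sigma_k^2$ and the $\sigma_i$ with $i \ne k$. Indeed, these $\sigma_i$ realize all the permutations in question, and each standard generator of the pure braid group \cite[Section 9.3]{FM} is either a word in them or a conjugate of $\sigma_k^2$ by such a word.

\para{The braid relation} If $a$ and $c$ cross exactly once, then $T_aT_cT_a = T_cT_aT_c$. Equivalently, $T_a^{-1}T_cT_a = T_cT_aT_c^{-1}$.

\para{The lantern relation} Take three disjoint disks in $D$ meeting $P$ in sets $I_1, I_2, J$ of sizes $2,2,k$, with $k \in \{2,4,6,8\}$. Surround them by a disk containing no further points of $P$. The region in between is a four-holed sphere over which the cover is trivial. On either sheet, the lantern relation \cite[Proposition 5.1]{FM} reads
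\begin{equation}\label{equation:lantern}
T_b\, T_{d_1} T_{d_2} = T_{c_1} T_{c_2} T_a T_e.
\end{equation}
Here $c_1, c_2, a, e$ are the boundary curves, so their twists commute with all seven twists, and
\[
P(c_i) = I_i, \quad P(a) = J, \quad P(b) = I_1 \cup I_2, \quad P(d_i) = I_i \cup J, \quad P(e) = I_1 \cup I_2 \cup J.
\]
The curves $a,b,e$ bound a pair of pants. By a change of coordinates in $D$, we may prescribe the $4$-curve $b$, the ordered partition $P(b) = I_1 \sqcup I_2$, and the set $J \subset P \setminus P(b)$.

\subsection{The index bound}

\begin{proposition}\label{proposition:index}
Suppose that $\Gamma \le \Mod(\Sigma_6)$ contains $H$ and the twists about all $6$-curves and $10$-curves. Then $[\Mod(\Sigma_6) : \Gamma] \le 2016$.
\end{proposition}

\begin{proof}
In \eqref{equation:lantern}, the twists $T_{c_i}$ always lie in $\Gamma$. So do $T_{d_1}, T_{d_2}$ when $k = 4,8$, and so do $T_a, T_e$ when $k = 2,6$. Therefore
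\begin{align}
T_b^{-1} T_a T_e &\in \Gamma \qquad (k = 4, 8), \label{equation:pants}\\
T_{d_2} T_b T_{d_1} = T_b T_{d_1} T_{d_2} &\in \Gamma \qquad (k = 2, 6). \label{equation:triple}
\end{align}

\para{Step 1: Squares} We claim that $\Gamma$ contains the square of the twist about every $4$-, $8$- and $12$-curve. Since $H \le \Gamma$, one curve of each kind is enough.

The two lifts of a circle enclosing $12$ points cobound an annulus in $\Sigma_6$. So the twist about this circle lifts to the square of the twist about a $12$-curve, which thus lies in $H$. Next take $k = 4$. Then $a$ and $b$ are both $4$-curves, and their roles in the pair of pants bounded by $a,b,e$ can be exchanged. By \eqref{equation:pants}, both $T_b^{-1}T_aT_e$ and $T_a^{-1}T_bT_e$ lie in $\Gamma$. Their product is $T_e^2$, and $e$ is an $8$-curve. Finally take $k = 8$. Squaring \eqref{equation:pants} gives $T_b^{-2}T_a^2T_e^2 \in \Gamma$, where $a$ is an $8$-curve and $e$ a $12$-curve. Hence $T_b^2 \in \Gamma$.

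\para{Step 2: The list of cosets} Let $a$ be a $k$-curve with $k \in \{4,8,12\}$. For $h \in H$ we have
\begin{equation}\label{equation:equivariant}
h\, T_a \Gamma = h T_a h^{-1}\Gamma = T_{h(a)} \Gamma.
\end{equation}
We claim that the coset $T_a\Gamma$ depends only on $P(a)$. Any other $k$-curve with the same set is the image of $a$ under the lift of a braid preserving $P(a)$, so we must show that these lifts fix $T_a\Gamma$. Choose coordinates in which the circle below $a$ is the standard circle about the first $k$ points. For $i \ne k$, the lift of $\sigma_i$ fixes $a$, and hence fixes $T_a\Gamma$. The lift of $\sigma_k$ is a twist $T_c \in H$ with $c$ crossing $a$ once. The braid relation and Step 1 give
\[
T_a^{-1} T_c^2 T_a = T_c T_a^2 T_c^{-1} \in \Gamma,
\]
so $T_c^2$ fixes $T_a\Gamma$ too. This proves the claim.

Let $\cS$ be the collection of the $2016$ subsets of $P$ of size divisible by $4$. For $S \in \cS$, define the coset
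\[
[S] = T_a \Gamma \ \text{ if } S = P(a), \qquad [\emptyset] = \Gamma.
\]
By \eqref{equation:equivariant}, the lift of a braid $\beta$ takes $[S]$ to $[\beta(S)]$.

\para{Step 3: The remaining generator} Let $b$ be a $4$-curve and put $I = P(b)$. Writing $\sd$ for symmetric difference, we claim that for all $S \in \cS$,
\[
T_b[S] = \begin{cases} [S \sd I] & \text{if $|S \cap I|$ is even,}\\ [S] & \text{if $|S \cap I|$ is odd.}\end{cases}
\]
Put $J = S \setminus I$, and note that $|J| \le 9$.

Suppose $|S \cap I|$ is $0$ or $4$. We must show that $T_b$ exchanges $[J]$ and $[I \cup J]$. For $J = \emptyset$ this holds because $T_b^2 \in \Gamma$. Otherwise $|J|$ is $4$ or $8$, and we use a lantern with the given $b$ and $J$. The twists $T_a, T_b, T_e$ commute and have their squares in $\Gamma$, so \eqref{equation:pants} gives $T_e^{-1}T_bT_a \in \Gamma$ and $T_a^{-1}T_bT_e \in \Gamma$. Thus $T_b$ exchanges $T_a\Gamma = [J]$ and $T_e\Gamma = [I \cup J]$.

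Suppose $|S \cap I| = 2$. Then $|J|$ is $2$ or $6$, and we use a lantern with $I_1 = S \cap I$ and $I_2 = I \setminus S$. By \eqref{equation:triple} and Step 1,
\[
T_b[S] = T_bT_{d_1}\Gamma = T_{d_2}^{-1}\Gamma = T_{d_2}\Gamma = [S \sd I].
\]

Suppose $|S \cap I|$ is odd. Then we can choose $p \in I$ and $q \in P \setminus I$ so that exactly one of them is in $S$. Join them by an arc crossing the circle below $b$ once. The preimage $c$ of this arc crosses $b$ once. Let $R = S \sd \{p,q\} \sd I$. This set belongs to $\cS$, meets $I$ in an even number of points, and contains both or neither of $p,q$. By Step 2 and the even cases, $T_c[R] = [R]$ and $T_cT_b[R] = [S]$. Hence
\[
T_b[S] = T_bT_cT_b[R] = T_cT_bT_c[R] = [S].
\]

\para{Step 4: Conclusion} The finite set of cosets $\{[S] \mid S \in \cS\}$ is preserved by $H$ and by $T_b$, and these generate $\Mod(\Sigma_6)$. It is therefore the set of all cosets of $\Gamma$.
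\end{proof}

\section{The $A_{12}$ quintic}\label{section:cusp}

From now on $d = 5$. In this section we find the model of Section \ref{subsection:model} on a smooth quintic, and show that $H \le \im(\rho_5)$. Put
\[
u = y - x^2, \qquad F = u^2 + 2xy^2u + y^5 \in V.
\]

\subsection{A double cover}
Let $E = \{|y| \le 1/2\}$. Since $F(0,y) = y^2 + y^5$, there are a closed disk $D$ about $x = 0$ and a neighborhood $N$ of $F$ in $V$ with the following property. For $f \in N$ and $x \in D$, the function $f(x, \cdot)$ has two zeros in $E$, and $f_y(x,\cdot)$ has a single zero $\eta_f(x)$ in $E$. (Zeros are counted with multiplicity, and none lies on $\partial E$.) Define
\[
\delta_f(x) = f(x, \eta_f(x)), \qquad Y_f = X_f \cap (D \times E).
\]
The function $\delta_f(x)$ is holomorphic in $(f,x)$, and $Y_f \to D$ is a double cover branched over its zeros. Since $\delta_f'(x) = f_x(x,\eta_f(x))$, these zeros are simple when $f \in V^\circ$.

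\begin{lemma}\label{lemma:orders}
Along the curve $y = \eta_F(x)$, the functions $x, y, u, F$ vanish at $x = 0$ to orders exactly $1, 2, 5, 13$.
\end{lemma}

\begin{proof}
With $v = u + xy^2 + \tfrac12 y^4$, there is an identity
\[
F = v^2 - xy^6 - \tfrac14 y^8.
\]
The equation $F_y = 0$ becomes $v\, v_y = 3xy^5 + y^7$, where $v_y(0,0) = 1$. Along the curve we have $y = O(x)$, so $v = O(x^6)$. The definition of $v$ then gives $y = x^2 + O(x^3)$, which improves the estimate to $v = O(x^{11})$. It follows that $u = -x^5 + O(x^6)$ and $F = -x^{13} + O(x^{14})$.
\end{proof}

Shrink $D$, and then $N$, so that each $\delta_f$ has exactly $13$ zeros in $D$, none on $\partial D$. By Weierstrass preparation, $\delta_f = U_f\, p_f$, where $U_f$ has no zeros in $D$, the polynomial $p_f$ is monic of degree $13$, and both depend holomorphically on $f$. We have $p_F = x^{13}$.

\begin{lemma}\label{lemma:submersion}
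The map $f \mapsto p_f$, from $N$ to the space of monic polynomials of degree $13$, is a submersion at $F$.
\end{lemma}

\begin{proof}
Differentiate $\delta_f = U_f\, p_f$ at $F$ in a direction $\dot f \in V$. As $F_y$ vanishes along $y = \eta_F(x)$, the result is
\[
\dot f(x,\eta_F(x)) \equiv U_F(x)\, \dot p(x) \pmod{x^{13}}.
\]
The thirteen polynomials
\[
1,\ x,\ y,\ xy,\ y^2,\ xy^2,\ y^3,\ xy^3,\ y^4,\ xy^4,\ y^5,\ uy^3,\ u^2y
\]
lie in $V$, and by Lemma \ref{lemma:orders} they vanish along this curve to orders $0,1,\dots,12$. The corresponding $\dot p$ therefore span the polynomials of degree at most $12$.
\end{proof}

\subsection{Local monodromy}
By Lemma \ref{lemma:submersion} we may shrink $N$ so that $f \mapsto p_f$ is the projection of a product $N \cong W \times B$ onto $W$. Here $B$ is a ball, and $W$ is the contractible set of monic polynomials with all $13$ roots in a small open disk about $0$. Put $N^\circ = N \cap V^\circ$.

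For $f \in N^\circ$, both $Y_f$ and $X_f$ have genus $6$, and $\partial Y_f$ is connected. So the complement of $Y_f$ in $X_f$ is a disk, and $X_f$ has the form described in Section \ref{subsection:model}. We take the basepoint for $\rho_5$ in $N^\circ$.

\begin{proposition}\label{proposition:braids}
The space $N^\circ$ is connected, parallel transport within $N^\circ$ takes $k$-curves to $k$-curves, and $H \le \im(\rho_5)$.
\end{proposition}

\begin{proof}
The set of $f \in N$ for which $p_f$ has distinct roots is the product of $B$ with the configuration space of $13$ points in a disk. We obtain $N^\circ$ from it by removing a proper analytic subset. Hence $N^\circ$ is connected and $\pi_1(N^\circ) \to B_{13}$ is onto.

Given a path in $N^\circ$, choose an isotopy of $D$ that fixes $\partial D$ and follows the branch points. Lifting it to the surfaces $Y_f$ and extending over the complementary disks gives the parallel transport. This preserves $k$-curves. For a loop it is a lift of the corresponding braid, and it fixes $\partial Y_f$ pointwise because the unbranched covers $\partial Y_f \to \partial D$ extend over the contractible set $N$.
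\end{proof}

\section{Vanishing cycles from reducible quintics}\label{section:reducible}

\subsection{Loops on singular quintics}
By a {\em loop} on a possibly singular quintic $X_f$ we mean a smoothly embedded circle $\ell$ in its smooth locus. By the implicit function theorem, $\ell$ extends to a continuous family of loops $\ell^h \subset X_h$, for $h$ in a small ball about $f$ in $V$. Any loop on $X_h$ that is $C^1$-close to $\ell$ is isotopic to $\ell^h$.

\begin{definition}
The loop $\ell$ is {\em realizable} if, for all $h \in V^\circ$ near $f$, the twist about $\ell^h$ belongs to the monodromy group based at $h$.
\end{definition}

\begin{lemma}\label{lemma:realizable}\
\begin{enumerate}
\item Let $f_t$ be a path in $V \setminus \{0\}$, and let $\ell_t \subset X_{f_t}$ be a $C^1$-continuous family of loops. If one $\ell_t$ is realizable, then all are.
\item A small circle about a node of $X_f$, on either branch, is realizable.
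\end{enumerate}
\end{lemma}

\begin{proof}
(1) The intersection of $V^\circ$ with a small ball about $f$ is connected. Parallel transport within it identifies the loops $\ell^h$ with one another, and likewise the monodromy groups. So the condition in the definition holds for every such $h$ or for none. It follows that realizability of $\ell_t$ is locally constant in $t$.

(2) The linear system of quintics singular at the given point has no other base point. By Bertini's theorem, a small perturbation of $f$ in this system keeps the node and removes all other singularities. By (1), we may thus assume that the node is the only singular point. Then $\ell^h$ is the vanishing cycle. By the Picard--Lefschetz theorem, the monodromy around the discriminant near $f$ is the twist about $\ell^h$ or its inverse.
\end{proof}

\subsection{Two degenerations}

\begin{proposition}\label{proposition:twists}
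The twists about all $6$-curves and $10$-curves lie in $\im(\rho_5)$.
\end{proposition}

\begin{proof}
Let $m = 5$ or $m = 3$. Since $H \le \im(\rho_5)$, it is enough to treat one $2m$-curve. We will carry such a curve to a circle about a node of a reducible quintic.

\para{Step 1: A family of loops} For $0 \le t \le 1$, put $u_t = y - tx^2$ and define $f_t \in V$ by the table below. In both cases $f_1 = F$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
m & f_t & \text{substitution} & q_t(w) \\ \hline
5 & u^2 + 2xy^2u + ty^5 & y = x^2 + x^5w & w^2 + 2w + t\\
3 & u_t^2 + \big((1-t)x^3 + 2xy^2\big)u_t + ty^5 & y = tx^2 + x^3w & w^2 + (1-t)w
\end{array}
\]
The indicated substitution gives
\begin{equation}\label{equation:blowup}
f_t = x^{2m}\, Q_t(x,w), \qquad Q_t(0,w) = q_t(w),
\end{equation}
where $Q_t(x,w)$ is a polynomial in $t,x,w$. For $t<1$ the two roots of $q_t$ are distinct. Let $\omega_t$ be the root $-1 + \sqrt{1-t}$ if $m = 5$, and the root $0$ if $m = 3$.

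Fix $s<1$ with $f_s \in N$. By the implicit function theorem and the compactness of $[0,s]$, for all small $\varepsilon > 0$ the equation $Q_t(x,w) = 0$ has a holomorphic solution $w = w_t(x)$ on $|x| \le \varepsilon$, continuous in $t \in [0,s]$, with $w_t(0) = \omega_t$ and with $\partial Q_t/\partial w \ne 0$ along it. Over the circle $|x| = \varepsilon$, this solution defines a continuous family of loops $\ell_t \subset X_{f_t}$.

\para{Step 2: The end $t = 0$} The homogeneous equation of $X_{f_0}$ is
\[
(yz - x^2)\cdot\big(z(yz - x^2) + 2xy^2\big) \quad (m = 5), \qquad\quad y \cdot \big(yz^3 + x^3z + 2xy^2z\big) \quad (m = 3).
\]
The first factor defines a conic or a line $R$, which the coordinate $x$ identifies with $\C \cup \{\infty\}$. The solution $w_0$ is identically zero, so $\ell_0$ is the circle $|x| = \varepsilon$ on $R$.

On the affine part of $R$, the second factor restricts to $2x^5$ or to $x^3$, respectively. By B\'ezout's theorem it has $6$ or $4$ zeros on $R$ in all. So $R$ meets the rest of $X_{f_0}$ only at $0$ and $\infty$, and the intersection multiplicity at $\infty$ is $1$. Thus $\infty$ is a node, and $\ell_0$ can be moved through loops in $R \setminus \{0,\infty\}$ to a small circle about it. By Lemma \ref{lemma:realizable}, $\ell_0$ is realizable, and hence so is $\ell_s$.

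\para{Step 3: The end $t = s$} The critical point of the quadratic $q_s$ extends to a holomorphic solution of $\partial Q_s/\partial w = 0$ near $x = 0$. Under the substitution this solution becomes $y = \eta_{f_s}(x)$, by the uniqueness of $\eta_{f_s}$. So \eqref{equation:blowup} gives
\[
\delta_{f_s}(x) = x^{2m}(\kappa + O(x)),
\]
where $\kappa$ is the critical value of $q_s$. This is nonzero because the roots of $q_s$ are distinct.

Take $\varepsilon$ so small that $\ell_s$ lies in the interior of $D \times E$ and $\delta_{f_s}$ has no zero with $0 < |x| \le \varepsilon$. For $h \in N^\circ$ near $f_s$, the circle $|x| = \varepsilon$ then encloses exactly $2m$ zeros of $\delta_h$, and one of its lifts to $Y_h$ is close to $\ell_s$. This lift is a $2m$-curve, and by Step 2 its twist lies in the monodromy group based at $h$. Proposition \ref{proposition:braids} allows us to transport it to a $2m$-curve at the basepoint.
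\end{proof}

\section{Proof of Theorem \ref{theorem:B}}\label{section:proofB}

Spin structures on $\Sigma_g$ correspond equivariantly to quadratic forms on $H_1(\Sigma_g;\Z/2\Z)$ refining the intersection pairing \cite{johnsonspin}. By Arf's classification of such forms and the surjectivity of $\Mod(\Sigma_g) \to \Sp_{2g}(\Z/2\Z)$, they fall into two orbits: $2^{g-1}(2^g-1)$ are odd and $2^{g-1}(2^g+1)$ are even. So $\Mod(\Sigma_6)[\phi_5]$ has index $2016$ if $\phi_5$ is odd, and index $2080$ if it is even.

By Theorem \ref{theorem:A}, this group contains $\im(\rho_5)$. By Propositions \ref{proposition:braids} and \ref{proposition:twists}, Proposition \ref{proposition:index} applies to $\Gamma = \im(\rho_5)$. Therefore
\[
2016 \le \big[\Mod(\Sigma_6) : \Mod(\Sigma_6)[\phi_5]\big] \le \big[\Mod(\Sigma_6) : \im(\rho_5)\big] \le 2016.
\]
Equality holds throughout, so $\phi_5$ is odd and $\im(\rho_5) = \Mod(\Sigma_6)[\phi_5]$. \qed

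\end{document}
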